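\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Density Thresholds for\\ Constraint Satisfaction Problems with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Max $k$-Lin when every variable comes with an independent prediction that has correlation $\eps$ with an optimal solution. For instances with $n$ variables and $m$ constraints, we locate two density thresholds up to constant factors.
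\begin{itemize}
\item If $m\ge n^{k-2}/(\delta\eps^4)$ and the instance is $(1-\delta)$-satisfiable, we violate only an $O(\min\{\sqrt\delta,\delta\sqrt{\log(2/\eps)}\})$ fraction of the constraints. The previous result covered $k=3$, required $m\ge n\ln(1/\delta)/(\delta\eps^6)$, and gave $O(\sqrt\delta)$. On arbitrary instances, we obtain ratio $0.85-o(1)$ when $m\gg n^{k-2}/\eps^4$ and ratio $1-o(1)$ when $m\gg n^{k-1}/\eps^2$.
\item Unless $\mathrm{NP}=\mathrm{RP}$, both thresholds are optimal for every small constant $\eps$. Below the first, the problem is approximation resistant. Below the second, it has no approximation better than $11/12$, which answers a question of Ghoshal, Makarychev, and Makarychev in the negative. Earlier hardness results needed the Exponential Time Hypothesis and a PCP conjecture.
\end{itemize}
\end{abstract}

\section{Introduction}

A machine-learned prediction may be far too noisy to serve as a solution and still carry enough information to overcome a worst-case barrier. Ghoshal, Makarychev, and Makarychev~\cite{GMM} and, independently, Cohen-Addad et al.~\cite{CdGLP} made this precise for constraint satisfaction problems. An instance has variables $x_1,\dots,x_n\in\{\pm1\}$. An arbitrary optimal solution $x^*$, the \emph{ground truth}, is fixed in advance. The algorithm knows a parameter $\eps\in(0,1]$ and receives one of two kinds of advice.
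\begin{itemize}
\item {\bf Label Advice.} Independent random signs $\tilde x_1,\dots,\tilde x_n$ with $\E\tilde x_i=\eps x_i^*$.
\item {\bf Variable Subset Advice.} Each value $x_i^*$ is revealed independently with probability $\eps$.
\end{itemize}
Filling the unrevealed coordinates with random signs turns the second kind into the first, so we design our algorithms for Label Advice.

\paragraph{Max $k$-Lin Problems.} For a set $S$ of indices, write $x^S=\prod_{i\in S}x_i$.

\begin{definition}
An instance of Max $k$-Lin consists of constraints $x^e=c_e$, where $|e|=k$ and $c_e=\pm1$, with weights $w_e>0$. The \emph{value} of $x$ is the weight that it satisfies, $\cost(x)$ is the weight that it violates, and $OPT$ is the largest value. An instance is \emph{unweighted} if all weights are $1$ and the sets $e$ are distinct. We then denote the number of constraints by $m$.
\end{definition}

Max Cut is the case $k=2$, $c_e=-1$. Without advice, the Goemans--Williamson algorithm violates an $O(\sqrt\delta)$ fraction of a $(1-\delta)$-satisfiable Max 2-Lin instance~\cite{GW}. For $k\ge3$, it is NP-hard to beat a random assignment even on nearly satisfiable instances~\cite{Has}.

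With advice, \cite{GMM} gives ratio $1-O(\sqrt{n/m}/\eps)$ for Max 2-Lin. For $(1-\delta)$-satisfiable Max 3-Lin with $m\ge n\ln(1/\delta)/(\delta\eps^6)$, it gives a solution violating an $O(\sqrt\delta)$ fraction of the constraints. That paper asks whether near-optimal solutions can also be found for Max 3-Lin instances that are not nearly satisfiable. It also proves hardness for sparse Max 3-Lin and for Max 4-Lin with $\Theta(n^2)$ constraints, assuming the Exponential Time Hypothesis (ETH) and the Linear Size PCP Conjecture. A refutation of ETH has since been announced~\cite{OAI-ETH} (see also~\cite{DL}). If it is correct, these hardness theorems are vacuous.

\subsection{Our results}
Throughout, $k$ is a constant and algorithms may be randomized. Expectations are over both the advice and the coins. As usual, we ignore the exponentially small errors of convex programming.

\begin{theorem}\label{thm:main}
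For every $k\ge3$ there is a polynomial-time algorithm that, given a $(1-\delta)$-satisfiable unweighted Max $k$-Lin instance and label advice, returns a solution whose expected fraction of violated constraints is
\[
O_k\Big(\min\Big\{\sqrt\xi,\ \xi\sqrt{\log(2/\eps)}\Big\}\Big),\qquad\text{where }\ \xi=\delta+\frac{n^{k-2}}{\eps^4m}.
\]
\end{theorem}

For $k=3$, this lowers the required average degree from $\eps^{-6}\delta^{-1}\ln(1/\delta)$ to $\eps^{-4}\delta^{-1}$. For fixed $\eps$, it also lowers the loss from $O(\sqrt\delta)$ to $O(\delta)$, which is within a constant factor of the optimum. The second improvement comes from a result on Max 2-Lin that needs no density assumption.

\begin{theorem}\label{thm:2lin}
There is a polynomial-time algorithm that, given any weighted Max 2-Lin instance and label advice, returns $x$ with $\E\cost(x)\le O(\sqrt{\log(2/\eps)})\cdot\cost(x^*)$. This holds even if $x^*$ is not optimal.
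\end{theorem}

The next two theorems make no assumption on the optimum.

\begin{theorem}\label{thm:085}
For every $k\ge3$ and $\eta>0$ there are a constant $C$ and a polynomial-time algorithm that, given an unweighted Max $k$-Lin instance with $m\ge Cn^{k-2}/\eps^4$ and label advice, returns a solution of expected value at least $(0.85-\eta)\,OPT$.
\end{theorem}

\begin{theorem}\label{thm:dense}
For every $k\ge2$ there is a polynomial-time algorithm that, given an unweighted Max $k$-Lin instance and label advice, returns a solution of expected value at least $\big(1-O_k(\sqrt{n^{k-1}/m}/\eps)\big)\,OPT$.
\end{theorem}

\paragraph{Hardness Results.} Both density requirements are necessary. In the next two theorems we assume $\mathrm{NP}\ne\mathrm{RP}$.

\begin{theorem}\label{thm:hard1}
For every $k\ge3$ and $\delta>0$ there is $c>0$ such that the following holds for every fixed $\eps\le c$. No polynomial-time algorithm with label advice, given a $(1-\delta)$-satisfiable unweighted Max $k$-Lin instance with $m\ge cn^{k-2}/\eps^4$, satisfies a $1/2+\delta$ fraction of the constraints with probability at least $\delta$.
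\end{theorem}

\begin{theorem}\label{thm:hard2}
For every $k\ge2$ and $\delta>0$ there is $c>0$ such that the following holds for every fixed $\eps\le c$. No polynomial-time algorithm with label advice, given an unweighted Max $k$-Lin instance with $m\ge cn^{k-1}/\eps^2$, finds a solution of value $(11/12+\delta)\,OPT$ with probability at least $\delta$.
\end{theorem}

Both theorems also hold for Variable Subset Advice, with $\eps^2$ replaced by $\eps$ in the bounds on $m$. In particular, the hardness of sparse Max 3-Lin and of dense Max 4-Lin shown in~\cite{GMM} follows from $\mathrm{NP}\ne\mathrm{RP}$ alone.

\paragraph{Discussion.} For $k\ge3$ the picture is as follows, where $c$ is a small constant and $C$ is a large one.
\begin{center}
\begin{tabular}{ll}
\hline
Promise & Approximability with label advice\\\hline
$m\ge c\,n^{k-2}/\eps^4$ & no better than a random assignment\\
$m\ge C\,n^{k-2}/\eps^4$ & ratio close to $0.85$, and close to $1$ if nearly satisfiable\\
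$m\ge c\,n^{k-1}/\eps^2$ & ratio still at most about $11/12$\\
$m\ge C\,n^{k-1}/\eps^2$ & ratio $1-O(1/\sqrt C)$\\\hline
\end{tabular}
\end{center}
Thus no constant average degree yields near-optimal solutions for all Max 3-Lin instances. The degree required is $\Theta(n/\eps^2)$.

We do not determine the exact ratio between the two thresholds. We also do not know whether the factor $\sqrt{\log(2/\eps)}$ is necessary. Advice with $\eps=n^{-2}$ is indistinguishable from random bits, so a smaller factor over the whole range of $\eps$ would improve the $O(\sqrt{\log n})$ approximation for Min UnCut~\cite{ACMM}. Without advice, a recent preprint shows that every constant factor is NP-hard~\cite{OAI-UnCut}.

\subsection{Comparison with Earlier Works}
Cohen-Addad et al.~\cite{CdGLP} use advice to improve the Goemans--Williamson ratio by $\tilde\Omega(\eps^4)$, and they treat 2-CSPs of large degree. Other works consider different prediction models~\cite{BEX,ACGSW}, satisfiability problems~\cite{AGR}, and estimating $OPT$ in a stream~\cite{DPVVX}. We know of no earlier improvement of the Max 3-Lin results in~\cite{GMM}.

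Theorem~\ref{thm:main} refines the heavy/light voting scheme of~\cite{GMM}. Theorem~\ref{thm:dense} combines their concave program for $k=2$ with the recursive linearization of~\cite{AKK}; the density $n^{k-1}$ also governs subexponential approximation schemes~\cite{FLP}.

The closest work to Theorem~\ref{thm:2lin} is that of Manurangsi and Trevisan~\cite{MT}, who approximate Min UnCut within $O(r)$ in time $\exp(n/2^{r^2})\poly(n)$. They condition a high-degree sum-of-squares solution until it is either biased or has small balls, and then apply the structure theorem of~\cite{ARV,Lee}. We use the same dichotomy, but reach it in polynomial time by a minimax argument. Minimax similarly replaces the conditioning of~\cite{BRS,RT} in Theorem~\ref{thm:085}, whose rounding is from~\cite{RT}.

The hardness results rest on a Label Cover instance whose solutions reveal nothing when a random constant fraction of the labels leaks. We use the composition method of~\cite{MR,DH}, polynomial secret sharing as in~\cite{BGW,IKOS}, and the idea that composition preserves zero knowledge~\cite{GOS}. Squaring the leakage rate in each round is the concatenation idea of fault tolerance and random probing security~\cite{AB,AIS}. Zero-knowledge PCPs such as~\cite{GOS,PF} resist a bounded number of adversarial queries. We know of no earlier construction with small soundness that resists random leakage at a constant rate.

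\section{Algorithm for Max Cut and Max 2-Lin with Advice}

Our algorithms work in rounds, and each round needs fresh advice. The following lemma, proved in Appendix~\ref{app:split}, supplies it.

\begin{lemma}\label{lem:split}
If $\eps_1+\dots+\eps_T\le\eps$, then label advice with parameter $\eps$ can be converted in polynomial time into $T$ independent advice strings with parameters $\eps_1,\dots,\eps_T$.
\end{lemma}

The main step improves a given assignment.

\begin{lemma}\label{lem:step}
There are an absolute constant $c>0$ and a polynomial-time algorithm that, given a weighted Max 2-Lin instance, an assignment $y$, and label advice for an arbitrary assignment $x^*$, returns $y'$ with
\[
\E\cost(y')\le(1-c)\cost(y)+O\big(\sqrt{\log(2/\eps)}\big)\cost(x^*).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:2lin}]
Satisfiable instances can be solved exactly, so assume that $\cost(x^*)$ is at least the smallest weight. Start from any assignment. For $t=T,T-1,\dots,1$, apply Lemma~\ref{lem:step} with fresh advice of parameter $\eps2^{-t}$. The expected final cost is at most
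\[
(1-c)^T\sum_ew_e+\sum_{t\ge1}(1-c)^{t-1}\,O\big(\sqrt{t+\log(2/\eps)}\big)\cost(x^*).
\]
The series is $O(\sqrt{\log(2/\eps)})\cost(x^*)$. A polynomial $T$ makes the first term at most $\cost(x^*)$.
\end{proof}

\subsection{Separated Sets}
We index \emph{literals} by $\pm1,\dots,\pm n$, with $x_{-i}=-x_i$. Each constraint then asks two literals $i,j$ to be equal, and has a weight $w_{ij}$. An \emph{SDP solution} is a family of unit vectors $v_i=-v_{-i}$ such that $d(i,j)=\|v_i-v_j\|^2/4$ obeys the triangle inequality. Its cost is $\cost(d)=\sum w_{ij}d(i,j)$. The ground truth gives the solution $d^*(i,j)=(1-x_i^*x_j^*)/2$, of cost $\cost(x^*)$.

We need a weighted form of the small-ball structure theorem of~\cite{ARV,Lee,MT}. The proof adapts the presentation in~\cite{BS}. For an integer $K\ge2$, put
\[
r=1/400,\qquad T=\lceil\sqrt{2\ln K}\rceil+1,\qquad\rho=r/T.
\]

\begin{lemma}\label{lem:arv}
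Let $d$ be an SDP solution, and let $\pi$ be a measure on literals with $\pi_i=\pi_{-i}$. Let $G=-G$ be a set of literals, each of which has at most $K$ literals within distance $r$. In polynomial time one can sample $S\subseteq G$ with $d(S,-S)>\rho$ and $\E\pi(S)\ge\pi(G)/20$.
\end{lemma}
\begin{proof}
We may assume that $\pi$ is positive on $G$ and $\pi(G)=1$. Let $g$ be a standard Gaussian vector and $A=\{i\in G:\langle g,v_i\rangle\ge1\}$, so that $\E\pi(A)>0.15$. Say that $i,j\in A$ \emph{conflict} if $d(i,-j)\le\rho$.

Go through the conflicts in the lexicographic order of the underlying pairs of variables. For each, raise $m_{ij}=m_{ji}$ from $0$ until an endpoint is saturated, where $i$ is saturated when $\sum_jm_{ij}=\pi_i$. Let $S$ be the set of unsaturated literals in $A$. It contains no conflict, and $\pi(S)\ge\pi(A)-\mu$, where $\mu=\sum_i\sum_jm_{ij}$. It remains to show that $\E\mu\le0.1$.

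For $i\in G$ and $0\le t\le T$, define
\[
R_i=\sum_jm_{ij}/\pi_i\in[0,1],\qquad Y_i^t=\max\{\langle g,v_l-v_i\rangle:d(i,l)\le t\rho\}.
\]
Replacing $g$ by $-g$ negates every literal in the procedure, so $\E R_i=\E R_{-i}$. The function $Y_i^t$ is $2\sqrt r=0.1$-Lipschitz in $g$, so its standard deviation is at most $0.1$. It is a maximum of at most $K$ centered Gaussians, so $\E Y_i^t\le0.1\sqrt{2\ln K}<T/10$.

If $m_{ij}>0$, then $Y_{-j}^{t+1}\ge Y_i^t+\langle g,v_i+v_j\rangle\ge Y_i^t+2$. Multiplying by $m_{ij}$ and summing gives
\[
\sum_i\pi_iR_{-i}Y_i^{t+1}\ge\sum_i\pi_iR_iY_i^t+2\mu .
\]
Add the inequality $\sum_i\pi_i(1-R_{-i})Y_i^{t+1}\ge\sum_i\pi_i(1-R_{-i})Y_i^t$ and take expectations:
\[
\E\sum_i\pi_i(Y_i^{t+1}-Y_i^t)\ge2\E\mu+\sum_i\pi_i\Cov(R_i-R_{-i},Y_i^t)\ge2\E\mu-0.1 .
\]
Since $Y_i^0=0$, summing over $t<T$ gives $T(2\E\mu-0.1)<T/10$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}
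Let $W=\cost(y)>0$. Define a distribution $\pi$ on literals as follows: pick a constraint violated by $y$ with probability proportional to its weight, pick one of its two literals, and give it a random sign. A \emph{fractional assignment} is a vector $z$ with $z_i=-z_{-i}\in[-1,1]$. Write $\partial(z)=\sum w_{ij}|z_i-z_j|$.

\begin{claim}\label{cl:round}
Given $z$, one can find $y'$ with $\cost(y')\le\partial(z)+W(1-\E_{i\sim\pi}|z_i|)$.
\end{claim}
\begin{proof}
For a uniform $\theta\in(0,1)$, let $z_i^\theta=\sgn(z_i)$ if $|z_i|>\theta$, and $z_i^\theta=0$ otherwise. Let $y'$ equal $z^\theta$ on its support and $y$ elsewhere. If $y'$ violates $(i,j)$, then either $z_i^\theta\ne z_j^\theta$, or both are zero and $y$ violates $(i,j)$. Hence $\cost(y')\le\partial(z^\theta)+W(1-\E_\pi|z_i^\theta|)$. The average of this bound over $\theta$ is the claimed one, and we can try all thresholds.
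\end{proof}

Set $K=\lceil100/\eps^2\rceil$, so that $1/\rho=O(\sqrt{\log(2/\eps)})$. Let $\cK$ be the set of SDP solutions of cost at most $10^{-4}\rho W$. Let $\mathcal P$ be the set of families $p=(p_i)$ of distributions on literals with all $p_i(j)\le1/K$. Put $\Lambda(d,p)=\E_{i\sim\pi}\E_{j\sim p_i}d(i,j)$. This function is bilinear, and both sets are compact and convex. By the minimax theorem, convex programming can carry out Step~1 below.

\begin{mdframed}
\noindent{\bf Algorithm.} If $\cK$ is empty, return $y$. If $2n\le K$, take any $d\in\cK$ and go to Step 2.
\begin{enumerate}
\item Find either $d\in\cK$ with $\min_{p}\Lambda(d,p)\ge0.01$, or $p\in\mathcal P$ with $\max_{d}\Lambda(d,p)\le0.02$.
\item If $d$ was found, let $G$ be the set of literals with at most $K$ literals within distance $r$. Sample $S$ by Lemma~\ref{lem:arv}. Put $\psi(i)=\max\{0,1-d(i,S)/\rho\}$ and $z_i=\psi(i)-\psi(-i)$.
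\item If $p$ was found, put $h_i=\E_{j\sim p_i}\tilde x_j/\eps$. Let $z$ minimize $\partial(z)+W\,\E_\pi|z_i-h_i|$.
\item Round $z$ by Claim~\ref{cl:round}, and return the better of the result and $y$.
\end{enumerate}
\end{mdframed}

Take $c=5\cdot10^{-4}$. If $\cost(x^*)>10^{-4}\rho W$, the lemma holds because the output costs at most $W$. So assume that $d^*\in\cK$. We show that the expected cost is at most $(1-c)W$.

\emph{Step 2.} For $i\notin G$, the uniform distribution on the ball of radius $r$ around $i$ is an admissible $p_i$. Hence $0.01\le r+\pi(G)$, that is, $\pi(G)\ge0.0075$. (If $2n\le K$, then $\pi(G)=1$.) Since $|z_i|=1$ on $S\cup-S$, the expectation of $\E_\pi|z_i|$ is at least $2\pi(G)/20\ge7.5\cdot10^{-4}$. Also $\partial(z)\le2\cost(d)/\rho\le2\cdot10^{-4}W$. Claim~\ref{cl:round} gives the bound.

\emph{Step 3.} We have $\Var h_i\le\eps^{-2}\sum_jp_i(j)^2\le0.01$ and $|\E h_i-x_i^*|=2\E_{j\sim p_i}d^*(i,j)$. So $\Xi=\E_\pi|h_i-x_i^*|$ has expectation at most $0.1+2\Lambda(d^*,p)\le0.14$. Now use $1-|z_i|\le|z_i-h_i|+|h_i-x_i^*|$, and compare $z$ with the feasible point $x^*$:
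\[
\cost(y')\le\partial(z)+W\,\E_\pi|z_i-h_i|+W\Xi\le2\cost(x^*)+2W\Xi .
\]
The expectation of the right side is at most $0.29W$.\qed

\section{Polynomials with Advice}

The value of $x$ in an unweighted instance is $(m+f(x))/2$, where $f(x)=\sum_ec_ex^e$. Since $OPT\ge m/2$, Theorem~\ref{thm:dense} follows from the next result.

\begin{theorem}
Given $f(x)=\sum_{|e|=k}a_ex^e$ and label advice, one can find $x'\in\{\pm1\}^n$ in polynomial time with $\E f(x')\ge f(x^*)-O_k(\eps^{-1}n^{(k-1)/2}\|a\|_2)$.
\end{theorem}
\begin{proof}
Let $\eps'=\eps/k$. If $n<\eps'^{-2}$, any assignment will do, because $|f|\le n^{k/2}\|a\|_2$. Otherwise take $k-1$ independent advice strings of parameter $\eps'$ and divide them by $\eps'$. This gives vectors $y^1,\dots,y^{k-1}$ with mean $x^*$ and independent coordinates of variance at most $\eps'^{-2}$.

Write $f(x)=\langle A_k,x^{\otimes k}\rangle$ with $\|A_k\|_2=\|a\|_2$. Define $A_{j-1}=A_jy^{j-1}$, where the product contracts the last index. Maximize the concave function
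\[
F(x)=\langle A_1,x\rangle-\sum_{j=2}^k\|A_jx-A_{j-1}\|_1
\]
over $[-1,1]^n$. Round the maximizer one coordinate at a time without decreasing the multilinear function $f$.

On $[-1,1]^n$, the numbers $\langle A_j,x^{\otimes j}\rangle$ and $\langle A_{j-1},x^{\otimes(j-1)}\rangle$ differ by at most $\|A_jx-A_{j-1}\|_1$. Hence $f\ge F$ everywhere, and $F(x^*)\ge f(x^*)-2\sum_j\|A_j(x^*-y^{j-1})\|_1$. Conditioned on $A_j$,
\[
\E\|A_j(x^*-y^{j-1})\|_1\le n^{(j-1)/2}\|A_j\|_2/\eps',\qquad
\E\|A_{j-1}\|_2^2\le(n+\eps'^{-2})\|A_j\|_2^2\le2n\|A_j\|_2^2 .
\]
So the $j$th error term has expectation at most $2^{k/2}n^{(k-1)/2}\|a\|_2/\eps'$.
\end{proof}

\section{Algorithms for Max $k$-Lin with Advice}

Theorem~\ref{thm:main} follows from a reduction to equations in at most two variables.

\begin{lemma}\label{lem:reduce}
Given an unweighted Max $k$-Lin instance $\Phi$ and label advice, one can construct in polynomial time a multiset $\Psi$ of at most $km$ equations, each in one or two variables, such that $\cost_\Phi(x)\le\cost_\Psi(x)$ for all $x$, and
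\[
\E\cost_\Psi(x^*)=O_k\big(\cost_\Phi(x^*)+n^{k-2}/\eps^4\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split the advice into two strings of parameter $\eps/2$, and build $\Psi$ from the first. Make $\Psi$ a Max 2-Lin instance by multiplying each one-variable equation by a new variable $x_0$. Set $x_0^*=1$ and generate its advice ourselves. Any solution can be negated, if necessary, so that $x_0=1$.

Solve $\Psi$ in two ways and keep the better solution. The Goemans--Williamson algorithm has cost $O(\sqrt{km\cost_\Psi(x^*)})$. Theorem~\ref{thm:2lin}, run with the second string, has expected cost $O(\sqrt{\log(2/\eps)})\cost_\Psi(x^*)$. Since $\E\cost_\Psi(x^*)=O_k(\xi m)$, Jensen's inequality completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduce}}
\paragraph{Bundles.} For a set $R$ of $k-2$ variables, the \emph{link} of $R$ is the graph of pairs $\{a,b\}$ such that $R\cup\{a,b\}$ is a constraint. We partition each link as follows. Suppose that $r\ge1$ edges remain and some vertex $b$ has at least $\sqrt r$ of them. Remove these edges, and call their constraints a \emph{star bundle} with \emph{core} $R\cup\{b\}$. Repeat while possible. The remaining constraints, if any, form a \emph{flat bundle} with core $R$. A flat bundle with $r$ edges has maximum degree below $\sqrt r$.

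The \emph{petal} of a constraint $e$ in a bundle with core $Q$ is $S_e=e\setminus Q$. For each pair $\{a,b\}\subseteq e$, the constraint $e$ lies in exactly one bundle of the link of $e\setminus\{a,b\}$. Its petal there is a nonempty subset of $\{a,b\}$.

Each bundle $B$ computes the vote $\sigma=\sgn\big(\sum_{e\in B}c_e\tilde x^{S_e}\big)$, breaking ties arbitrarily. For each $e\in B$, it makes the \emph{prediction} $x^{S_e}=c_e\sigma$. The prediction holds for $x^*$ if $\sigma=(x^*)^Q$ and $x^*$ satisfies $e$.

\begin{claim}\label{cl:vote}
If $x^*$ violates $\nu$ constraints of a link, then the expected number of predictions from this link that fail for $x^*$ is at most $4\nu+O(\eps^{-4})$.
\end{claim}
\begin{proof}
If more than a quarter of a bundle is violated, charge all its predictions to its violated constraints. In the other bundles, charge the predictions of violated constraints to themselves. This accounts for $4\nu$. It remains to bound $\sum_B|B|\Pr[\sigma\ne(x^*)^Q]$ over the other bundles.

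Put $s_e=c_e(x^*)^e$, so that $\sum_{e\in B}s_e\ge|B|/2$. Write $\tilde x_ix_i^*=\eps+\zeta_i$, where the $\zeta_i$ are independent, centered, and range over intervals of length $2$. The vote can be wrong only if
\[
Z=\sum_{e\in B}s_e\prod_{i\in S_e}(\eps+\zeta_i)\le0 .
\]

For a star removed when $r$ edges remained, Hoeffding's inequality bounds this probability by $e^{-\eps^2|B|/8}\le e^{-\eps^2\sqrt r/8}$. Number the edges of the link in the reverse order of removal. The edges of this star have numbers at most $r$, so all stars together contribute at most $\sum_{j\ge1}e^{-\eps^2\sqrt j/8}\le128/\eps^4$.

For a flat bundle with $r$ edges,
\[
Z\ge\eps^2r/2+\eps\sum_a\lambda_a\zeta_a+\sum_{e\in B}s_e\zeta^{S_e},
\]
where $|\lambda_a|\le\deg(a)$, and hence $\sum_a\lambda_a^2\le2r^{3/2}$. By Hoeffding's inequality, the second term is at most $-\eps^2r/4$ with probability at most $e^{-\eps^2\sqrt r/64}$. The third term has variance at most $r$, so it is at most $-\eps^2r/4$ with probability at most $16/(\eps^4r)$. Both probabilities are $O(1/(\eps^4r))$, so this bundle contributes $O(\eps^{-4})$.
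\end{proof}

\paragraph{The instance $\Psi$.} Process each constraint $e$ as follows. While at least three of its variables are unmarked, choose two unmarked ones, add the prediction associated with this pair to $\Psi$, and mark its petal. At the end, a set $U$ of one or two variables is unmarked. Add the equation $x^U=\pm1$ for which the right-hand sides added for $e$ multiply to $c_e$.

These equations, at most $k$ in number, imply $x^e=c_e$. Thus $\cost_\Phi\le\cost_\Psi$. If $x^*$ satisfies $e$ and all predictions for $e$, then it satisfies all these equations. There are at most $n^{k-2}$ links, and each constraint lies in $\binom k2$ of them. Summing Claim~\ref{cl:vote} over the links proves the lemma.\qed

\subsection{Proof of Theorem~\ref{thm:085}}
We use degree-$2k$ pseudo-expectations $\pE$ over $\{\pm1\}^n$. These are linear functionals on polynomials of degree at most $2k$, taken modulo $x_i^2=1$, with $\pE1=1$ and $\pE P^2\ge0$ whenever $\deg P\le k$. Such a functional defines a true distribution on every set of $k$ variables.

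The rounding of Raghavendra and Tan~\cite{RT} samples standard Gaussians $G_i$ whose correlation matrix is that of the $x_i$ under $\pE$. It sets $\hat x_i=1$ exactly when $G_i\le t_i$, where $t_i$ is chosen so that $\E\hat x_i=\pE x_i$. Their computer-assisted analysis shows that $\Pr[\hat x_a\ne\hat x_b]\ge0.85\Pr[x_a\ne x_b]$ for every distribution of $(x_a,x_b)$. Negating $x_b$ gives the same bound for equality.

\begin{claim}\label{cl:local}
Consider a distribution on the variables of a constraint $e$. Suppose that every pair in $e$ has a nonempty subset $S$ such that $|\Cov(x^{Q'},x^{S'})|\le\theta$ for all $Q'\subseteq e\setminus S$ and $S'\subseteq S$. Then $\Pr[\hat x^e=c_e]\ge0.85\Pr[x^e=c_e]-o(1)$, where $o(1)$ depends only on $k$ and $\theta$ and tends to $0$ with $\theta$.
\end{claim}
\begin{proof}
Both probabilities are continuous functions of the distribution. This remains true when $|\E x_i|\to1$, since $\hat x_i$ then tends to a constant. By compactness, it suffices to treat $\theta=0$, where each $S$ is independent of $e\setminus S$.

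Let $U$ be the set of variables that are not independent of the rest of $e$. Every pair in $U$ is then independent of its complement. If $U$ contained three variables $a,b,c$, the pair $\{a,c\}$ would show that $x_a$ is independent of $x_b$. The pair $\{a,b\}$ would then show that $x_a$ is independent of the rest, a contradiction.

So the distribution is a product of a distribution on some pair $\{a,b\}$ and distributions on single variables. The rounded distribution has the same product structure and the same means. With $\beta=c_e\prod_{i\in e\setminus\{a,b\}}\E x_i$,
\[
\Pr[x^e=c_e]=(1-|\beta|)/2+|\beta|\Pr[x_ax_b=\sgn\beta],
\]
and the same identity holds for $\hat x$. Now apply the bound of~\cite{RT}.
\end{proof}

It remains to find a pseudo-expectation of value at least $OPT$ for which most constraints satisfy the hypothesis of the claim. Fix a small $\gamma>0$. Put $T=\lceil1/\gamma\rceil$, $\eps'=\eps/T$, and $r_0=\gamma^{-8}\eps'^{-4}$. Call a bundle \emph{large} if at least $r_0$ edges of its link remained when it was formed. If $C$ is large enough, at most $r_0n^{k-2}\le\gamma m$ constraints belong to a bundle that is not large.

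A \emph{target} $\tau$ is a large bundle $B$ together with a subset $Q'$ of its core. Put $g_\tau=x^{Q'}$, and draw $\tau$ with probability proportional to $|B|$. A \emph{predictor} $P$ assigns to each target a polynomial
\[
P_\tau=p_0+\frac1{|B|}\sum_{e\in B}\ \sum_{\emptyset\ne S\subseteq S_e}p_{e,S}\,x^S,\qquad|p_0|\le2,\quad|p_{e,S}|\le1 .
\]
For advice $\tilde x$ of parameter $\eps'$, the number $P_\tau(\tilde x/\eps')$ has mean $P_\tau(x^*)$. Expanding as in Claim~\ref{cl:vote} bounds its variance by $O(\eps'^{-2}r_0^{-1/2}+\eps'^{-4}r_0^{-1})=O(\gamma^4)$. The loss $L(\pE,P)=\E_\tau\pE(g_\tau-P_\tau)^2$ is linear in $\pE$ and convex in $P$.

\paragraph{Algorithm.} Try every value of $OPT$. Let $\cK_1$ be the set of pseudo-expectations of value at least $OPT$. For $t=1,\dots,T$, as long as $\cK_t$ is nonempty:
\begin{enumerate}
\item Compute a saddle point $(\pE_t,P^t)$ of $\max_{\pE\in\cK_t}\min_PL(\pE,P)$. Let $\Gamma_t\le1$ be its value.
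\item With fresh advice, compute $h_\tau=P^t_\tau(\tilde x/\eps')$.
\item Let $\cK_{t+1}$ consist of those $\pE\in\cK_t$ with $\E_\tau\pE(g_\tau-h_\tau)^2\le\Gamma_t+3\gamma$.
\end{enumerate}
Round every $\pE_t$ and return the best solution.

\paragraph{Analysis.} Identify $x^*$ with evaluation at $x^*$. If $x^*\in\cK_t$, then $L(x^*,P^t)\le\Gamma_t$. By Markov's inequality, $\E_\tau(h_\tau-P^t_\tau(x^*))^2\le\gamma^2$ except with probability $O(\gamma^2)$. In that case $x^*\in\cK_{t+1}$, because $(\sqrt{\Gamma_t}+\gamma)^2\le\Gamma_t+3\gamma$. So with probability $1-O(\gamma)$, all $T$ rounds are completed.

Let $V_t=\E_\tau\Var(g_\tau)$ under $\pE_t$. Then $V_1\le1$ and $V_{t+1}\le\Gamma_t+3\gamma$, so some $t$ has $V_t-\Gamma_t\le4\gamma$. Under this $\pE_t$, put
\[
\kappa_\tau=\frac1{|B|}\sum_{e,S}|\Cov(g_\tau,x^S)|\le3,\qquad Z_\tau=\frac1{|B|}\sum_{e,S}\sgn\big(\Cov(g_\tau,x^S)\big)x^S .
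\]
We have $\Cov(g_\tau,Z_\tau)=\kappa_\tau$ and $\Var Z_\tau\le9$. The predictor $p_0+\kappa_\tau Z_\tau/9$, with the best constant $p_0$, is admissible and has loss at most $V_t-\E_\tau\kappa_\tau^2/9$. Its loss is also at least $\Gamma_t$, so $\E_\tau\kappa_\tau\le6\sqrt\gamma$.

The sum of $|B|$ over all targets is $O_k(m)$. By Markov's inequality, all but $O_k(\gamma^{1/4})m$ constraints satisfy the hypothesis of Claim~\ref{cl:local} with $\theta=\gamma^{1/4}$, taking the petals as the sets $S$. Since $OPT\ge m/2$, a small enough $\gamma$ proves the theorem.\qed

\section{Hardness of Max $k$-Lin with Oracle Advice}

We build hard instances for which the reduction can generate the advice without knowing a solution. The proof has four parts.
\begin{itemize}
\item Section~\ref{sec:comp} gives a composition lemma for Label Cover that loses only an additive error.
\item Section~\ref{sec:dec} gives two decoders to compose with. One hides the labels and the other shortens them.
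\item Section~\ref{sec:iter} alternates the two for $O(\log\log n)$ rounds to prove Theorem~\ref{thm:lc} below.
\item Section~\ref{sec:final} deduces Theorems~\ref{thm:hard1} and~\ref{thm:hard2}.
\end{itemize}

A \emph{Label Cover} instance $\cL$ is a left-regular bipartite multigraph with a label set $\Sigma_u$ for each left vertex $u$ and a map $\pi_e$ for each edge $e=(u,v)$. A labeling satisfies $e$ if $\pi_e$ maps the label of $u$ to the label of $v$. We allow vertices to be left unlabeled. The largest satisfiable fraction of edges is $\val(\cL)$, and a labeling is \emph{perfect} if it satisfies every edge.

\begin{theorem}\label{thm:lc}
For every $\eta>0$ there are $p>0$ and a polynomial-time reduction from 3-SAT to Label Cover with the following properties. The left degree and the two label sets, one for each side, depend only on $\eta$.
\begin{itemize}
\item If the formula is unsatisfiable, then $\val(\cL)\le\eta$.
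\item If it is satisfiable, there is a distribution on perfect labelings $\sigma$ that can be simulated in the following sense. Let $L$ contain each left vertex independently with probability at most $p$. A polynomial-time algorithm, given only the formula and $L$, outputs $\sigma'$ such that $(L,\sigma')$ is at statistical distance $o(1)$ from $(L,\sigma|_L)$.
\end{itemize}
\end{theorem}

Call an instance \emph{algebraic} if its labels lie in $\F_2^K$, each $\Sigma_u$ is the solution set of a given system of equations of degree at most $2$, and each $\pi_e$ is linear. Its \emph{width} is the larger of $K$ and the left degree. By removing dependent equations and padding, we may assume that every system has the same number $O(K^2)$ of equations $Q_j(a)=0$. We include the equations $a_i^2=a_i$, so that the solutions are the same over every field of characteristic $2$.

\subsection{Composition}\label{sec:comp}

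\paragraph{Degree reduction.} The following standard step~\cite{MR,DH} makes every right degree equal to $d=\poly(1/\eta)$. Replace a right vertex of degree $s$ by $s$ copies. Join the $s$ edges to the $s$ copies by a $d$-regular bipartite multigraph with normalized second singular value at most $\eta$. Powers of explicit expanders provide such graphs. Left labels are unchanged, and the left degree is multiplied by $d$.

Suppose that a fraction $\alpha_b$ of the edges project to $b$, and a fraction $\beta_b$ of the copies are labeled $b$. By the expander mixing lemma, the satisfied fraction is at most $\sum_b(\alpha_b\beta_b+\eta\sqrt{\alpha_b\beta_b})\le\max_b\alpha_b+\eta$. So the value grows by at most $\eta$.

\paragraph{Decoders.} A \emph{decoder} for an instance of right degree $d$ has a set $Z$ of \emph{seeds} and, for each left vertex $u$, the following data.
\begin{itemize}
\item A set $P$ of \emph{points} and a family of \emph{codewords}, which are functions on $P$. Some codewords $F$ are \emph{valid}, and each of these determines a label $a(F)\in\Sigma_u$.
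\item For each edge $e$ at $u$ and each seed $z$, a list of \emph{views}. A view is a tuple of points together with a set of \emph{allowed} assignments to its positions, each of which has an \emph{output}. All lists have the same length, and so do all views.
\item For each valid $F$ and each edge $e$ at $u$, a function $W_{e,F}$ on $Z$. If the restriction of $F$ to a view for $(e,z)$ is allowed, its output is $W_{e,F}(z)$.
\end{itemize}
The decoder has \emph{parameters} $(\eta,\tau,\gamma)$ if the following hold for every edge, with a uniformly random seed and view.
\begin{enumerate}
\item[(D1)] An allowed assignment that is not the restriction of a codeword $F$ agrees with $F$ on at most a $\gamma$ fraction of the view.
\item[(D2)] For every $X\subseteq P$, the fraction of the view that lies in $X$ differs from $|X|/|P|$ by at most $\gamma$ in expectation.
\item[(D3)] The restriction of a fixed invalid codeword is allowed with probability at most $\gamma$.
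\item[(D4)] Let $f$ be a function on $P$ and $A\subseteq P$, and suppose that no codeword agrees with $f$ on $\tau|P|$ points of $A$. Call a position \emph{good} for an assignment if its point is in $A$ and the assignment agrees with $f$ there. The largest fraction of good positions over allowed assignments has expectation at most $\eta$.
\item[(D5)] If $e,e'$ share their right endpoint and $\pi_e(a(F))\ne\pi_{e'}(a(F'))$, then $W_{e,F}$ and $W_{e',F'}$ agree on at most a $\gamma$ fraction of the seeds.
\end{enumerate}

Following Dinur and Harsha~\cite{DH}, we define the \emph{composed instance} as follows. Its right vertices are the pairs $(u,x)$ with $x\in P$. A left vertex consists of an old right vertex $v$, a seed $z$, and a view for each of the $d$ pairs $(e,z)$ with $e$ at $v$. Its labels are the $d$-tuples of allowed assignments with equal outputs. Each position of each view gives an edge to the corresponding point, and the edge projects a label to its value in that position.

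\begin{lemma}\label{lem:comp}
The composed instance has value at most $\val(\cL)+\eta+3\gamma/\tau+\sqrt\gamma$.
\end{lemma}
\begin{proof}
A labeling of the new right vertices is a function $f_u$ on $P$ for each $u$. Fix $u$ and start with $A=P$. While some codeword $F$ agrees with $f_u$ on at least $\tau|P|$ points of $A$, put $F$ on a list and move these points from $A$ to a set $P_F$. Give $F$ weight $|P_F|/|P|$. The list has at most $1/\tau$ members and total weight at most $1$. For $e$ at $u$, let $\mu_e(z,o)$ be the weight of the valid listed $F$ with $W_{e,F}(z)=o$.

Consider a view for $(e,z)$ and an allowed assignment $\alpha$ with output $o$. We count the positions where $\alpha$ agrees with $f_u$. Those in $A$ are bounded by (D4). Those in $P_F$ are bounded by (D1) if $\alpha$ is not the restriction of $F$. If it is, they are bounded by (D3) when $F$ is invalid and by (D2) when $F$ is valid. The total fraction is therefore at most $\mu_e(z,o)$ plus an error that does not depend on $\alpha$ and has expectation at most $\eta+3\gamma/\tau$. So it suffices to show that
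\[
\E_{v,z}X_{v,z}\le\val(\cL)+\sqrt\gamma,\qquad\text{where }\ X_{v,z}=\max_o\E_{e\ni v}\,\mu_e(z,o).
\]

Fix $v$. Sample an edge $e=(u,v)$ and a valid listed codeword $F$ of $u$ according to the weights; with the remaining probability, the sample is void. Let $M_v=\max_b\Pr[\pi_e(a(F))=b]$. Labeling every $u$ by such a random $a(F)$ shows that $\E_vM_v\le\val(\cL)$.

Take two independent samples. Let $\kappa_{v,z}$ be the probability that their projected labels differ while their functions $W$ agree at $z$. For the maximizing $o$, both samples have value $o$ at $z$ with probability $X_{v,z}^2$. Splitting by whether the projected labels are equal gives $X_{v,z}^2\le M_vX_{v,z}+\kappa_{v,z}$. Hence $X_{v,z}\le M_v+\sqrt{\kappa_{v,z}}$. Finally, $\E_z\kappa_{v,z}\le\gamma$ by (D5).
\end{proof}

\subsection{Two Decoders}\label{sec:dec}
Both decoders take an algebraic instance and use a field $\F$ of size $q$ and characteristic $2$. Their tests are variants of the classical low-degree and Hadamard tests~\cite{ALMSS,AS,Kiw}. We prove the properties we need.

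\paragraph{The hiding decoder.} Fix an integer $t$. The points are $P=\F^2$, and the seeds are the nonzero points. A codeword of $u$ is a tuple of polynomials in $z=(z_1,z_2)$ of degree at most $4t$. It consists of a $K$-tuple $Y$, a pair $H_j$ for each equation $Q_j$, and a pair $R_e$ of $K$-tuples for each edge $e$ at $u$. Write $z\cdot H=z_1H^1+z_2H^2$. The codeword is valid if
\begin{equation}\label{eq:valid}
Q_j(Y)=z\cdot H_j\quad\text{for all }j .
\end{equation}
In that case $a(F)=Y(0)$ lies in $\Sigma_u$, and we put $W_{e,F}=\pi_e(Y)+z\cdot R_e$.

The views for a seed $z$ are the $q$ lines through $z$ that miss the origin. An allowed assignment is a tuple $(Y,H,R)$ of polynomials of degree at most $2t$ on the line that satisfies~\eqref{eq:valid} there. Its output is the value of $\pi_e(Y)+z\cdot R_e$ at the seed. If we write these polynomials by their coefficients, the composed instance is algebraic.

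\begin{lemma}\label{lem:dec1}
For a suitable $q=(2/\eta)^{O(t)}$, composing with the hiding decoder increases the value by $O(\eta)$.
\end{lemma}
\begin{proof}
Put $\beta=\eta^2/16$, $\tau=(\beta/2)^{2t+3}$, and $\gamma=O(t/\sqrt q)$. Choose $q$ so that $\gamma\le\eta^2\tau$.

A random view is a uniformly random line missing the origin. Property (D2) follows from Chebyshev's inequality, since the points of a random line are nearly pairwise independent. Properties (D1) and (D5) follow from the Schwartz--Zippel lemma, because $W_{e,F}(0)=\pi_e(a(F))$. For (D3), a nonzero polynomial of degree at most $8t$ vanishes on at most $8t$ lines.

Suppose that (D4) fails, and fix a best assignment $\alpha_\ell$ for each line $\ell$ missing the origin. A random point is then good for the line through it in a random direction with probability at least $\eta/2$. By Cauchy--Schwarz, there are two distinct directions such that the set $A'\subseteq A$ of points good for both has density at least $\eta^2/4-1/q\ge2\beta$. Call the lines in these directions rows and columns.

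At least $\beta q$ columns are \emph{heavy}, meaning that they contain at least $\beta q$ points of $A'$. Choose $2t+1$ distinct random rows. A heavy column meets all of them inside $A'$ with probability at least $(\beta/2)^{2t+1}$. Fix rows for which at least $\beta(\beta/2)^{2t+1}q$ heavy columns do so.

Interpolate the assignments of these rows to a codeword $F$ of degree at most $2t$ in each of the two directions. On each of the selected columns $\ell$, the polynomials $F$ and $\alpha_\ell$ agree at $2t+1$ points, so they are equal. Thus $F=f$ on at least $\tau q^2$ points of $A'$, a contradiction. Lemma~\ref{lem:comp} completes the proof.
\end{proof}

We now describe the random map that takes a perfect labeling $(a_u),(b_v)$ to a perfect labeling of the composed instance. Let $G$ have degree at most $2t$ and $G(0)=0$. A \emph{random decomposition} of $G$ is a uniformly random pair $H$ of degree at most $2t$ with $G=z\cdot H$. For tuples we decompose each coordinate independently.

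Choose independent uniform tuples $Y_u$ and $W_v$ of degree at most $t$ with $Y_u(0)=a_u$ and $W_v(0)=b_v$. At each $u$, let $H_j$ be a random decomposition of $Q_j(Y_u)$, and let $R_e$ be a random decomposition of $W_v-\pi_e(Y_u)$ for $e=(u,v)$. This gives a valid codeword $F_u$ with $W_{e,F_u}=W_v$. The restrictions of these codewords form a perfect labeling.

Suppose that some lines missing the origin are \emph{opened} at each $u$, meaning that the restriction of $F_u$ to them is revealed. \emph{Charge} each line opened at $u'$ to every left vertex that shares a neighbor with $u'$, including $u'$ itself. Call $u$ \emph{exposed} if more than $t$ lines are charged to it.

\begin{lemma}\label{lem:hide}
The joint distribution of the opened restrictions can be sampled exactly and efficiently from the labels of the exposed vertices.
\end{lemma}
\begin{proof}
Let $X$ be a union of at most $t$ lines missing the origin. Let $\phi$ be the product of their equations, scaled so that $\phi(0)=1$. We use two facts.

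First, take a uniform polynomial of degree at most $t$ with a prescribed value at $0$. The law of its restriction to $X$ does not depend on that value, since adding a multiple of $\phi$ changes the value but not the restriction.

Second, the law of the restriction to $X$ of a random decomposition of $G$ depends only on $G|_X$. Indeed, suppose that $G'$ also has degree at most $2t$, vanishes at $0$, and agrees with $G$ on $X$. Then $G'-G=\phi G''$ with $G''(0)=0$, so $G''=z\cdot H''$ with $\deg H''<\deg G''$. Adding $\phi H''$ is a bijection between the decompositions of $G$ and of $G'$, and it preserves restrictions to $X$.

The simulator samples $Y_u$ with the true label if $u$ is exposed, and with label $0$ otherwise. It samples $W_v$ with the true label if $v$ has an exposed neighbor, and with label $0$ otherwise. A polynomial sampled with the substitute label is used on at most $t$ opened lines. By the first fact, it can be coupled with the real one so that they agree on those lines.

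If more than $t$ lines are opened at $u$, then $Y_u$ and all neighboring $W_v$ carry true labels, and the simulator computes $F_u$ as in the real map. Otherwise, let $\phi$ correspond to the lines opened at $u$. For each polynomial $G$ that has to be decomposed at $u$, the simulator decomposes $G-G(0)\phi$. By the second fact, the opened restrictions have the right law.
\end{proof}

\paragraph{The shortening decoder.} Now $P$ is the space of polynomials of degree at most $2$ in $K$ variables over $\F$. The codewords are the linear maps $P\to\F$. The valid ones are the evaluations at labels $a\in\Sigma_u$. A seed $z$ is a linear form on $\F^K$, and $W_{e,F}(z)=z(\pi_e(a(F)))$.

A view for $(e,z)$ is given by uniform $x,y\in P$, uniform affine forms $\lambda,\lambda'$, and a uniform linear combination $Q$ of the $Q_j$. Its positions are the vectors $c\in\F^8$, and position $c$ holds the corresponding linear combination of
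\[
x,\quad y,\quad\lambda,\quad\lambda',\quad\lambda\lambda',\quad Q,\quad1,\quad z\circ\pi_e .
\]
The allowed assignments are the maps $c\mapsto\langle\alpha,c\rangle$ with $\alpha_5=\alpha_3\alpha_4$, $\alpha_6=0$, and $\alpha_7=1$. The output is $\alpha_8$.

The composed instance is algebraic, with label length $8d\log_2q$ and left degree $dq^8$. Its label sets are nonempty and do not depend on the input instance. A perfect labeling of the input gives a perfect labeling of the output by evaluation, and each new left label is a function of $d$ old left labels.

\begin{lemma}\label{lem:dec2}
For a suitable $q=O(\eta^{-8})$, composing with the shortening decoder increases the value by $O(\eta)$.
\end{lemma}
\begin{proof}
Take $\tau=\eta^3/2$ and $\gamma=O(q^{-1/2})$. Properties (D1) and (D5) are immediate. If the first two coordinates of two positions are linearly independent, their points are independent and uniform. This gives (D2).

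For (D3), a codeword with $F(1)\ne1$ is never allowed. If the bilinear form $F(\lambda\lambda')-F(\lambda)F(\lambda')$ is nonzero, it vanishes with probability at most $2/q$. In the remaining case, $F$ is evaluation at some $a\notin\Sigma_u$, and $Q(a)=0$ with probability $1/q$.

For (D4), let $\theta$ be the expectation to be bounded, and fix a best assignment for each view. Choose two random positions, and then three independent random linear combinations of them. By Jensen's inequality, all three are good with probability at least $\theta^3-O(1/q)$. Up to statistical distance $O(1/q)$, the three positions have the form $s_1c,\ s_2c',\ s_3(c+c')$. Here the $s_i$ are independent and uniform in $\F^*$, and the points $X,X'$ at $c,c'$ are independent and uniform in $P$. Allowed assignments are linear. So with probability at least $\theta^3-O(1/q)$, the three points lie in $A$ and
\begin{equation}\label{eq:blr}
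f(s_1X)/s_1+f(s_2X')/s_2+f(s_3(X+X'))/s_3=0 .
\end{equation}

Let $\chi:\F\to\{\pm1\}$ be a nontrivial additive character, and put $g(x)=\E_{s\in\F^*}[1_A(sx)\chi(f(sx)/s)]$. For $r\ne0$ we have $\E_s[1_A(sx)\chi(rf(sx)/s)]=g(rx)$. Expanding the indicator of~\eqref{eq:blr} in characters therefore bounds the probability above by
\[
\frac1q+\frac{q-1}q\,\E[g(X)g(X')g(X+X')]=\frac1q+\frac{q-1}q\sum_F\hat g(F)^3 .
\]
Here $\hat g(F)=\E_x[g(x)\chi(F(x))]$ for each codeword $F$. Substituting $x$ for $sx$ gives
\[
\hat g(F)=\E_{x,s}\big[1_A(x)\chi((f(x)+F(x))/s)\big]\le\Pr[x\in A,\ f(x)=F(x)]\le\tau .
\]
By Parseval's identity, $\theta^3\le\tau+O(1/q)\le\eta^3$. Lemma~\ref{lem:comp} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lc}}\label{sec:iter}
Call a random set $L$ \emph{$p$-sparse} if $\Pr[X\subseteq L]\le p^{|X|}$ for every set $X$.

\begin{lemma}\label{lem:round}
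There is an absolute constant $C$ such that the following holds. Let $\eta\le1/2$, let $\cL$ be algebraic of width at most $w$, where $w\ge1/\eta$, and put $B=\exp(w^C)$. In time $B\poly(|\cL|)$ one can construct an algebraic instance $\cL'$, of size at most $B|\cL|$ and width at most $\eta^{-C}$, with these properties.
\begin{enumerate}
\item $\val(\cL')\le\val(\cL)+C\eta$.
\item There is a random map from perfect labelings of $\cL$ to perfect labelings of $\cL'$.
\item Each set $L$ of left vertices of $\cL'$ determines a set $L^-$ of left vertices of $\cL$. In time $B\poly(|\cL|)$, one can compute $L^-$ and sample the new labels on $L$ exactly from the old labels on $L^-$.
\item If $L$ is $p$-sparse, then $L^-$ is $(Bp)^2$-sparse.
\end{enumerate}
\end{lemma}
\begin{proof}
Reduce the right degree to $d$, and let $D\le wd$ be the resulting left degree. Compose with the hiding decoder for $t=2Dd^3$. Reduce the right degree to $d$ again, and compose with the shortening decoder.

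After the hiding step, labels have length $\poly(w)$ and the left degree is $\exp(\poly(w))$. Each composition creates $\exp(\poly(w))$ left vertices per old right vertex. The final width depends only on $\eta$. Together with Lemmas~\ref{lem:dec1} and~\ref{lem:dec2}, this gives the size bounds and properties 1 and 2.

A left label of $\cL'$ is a function of $d$ left labels of the intermediate instance, and each of those opens $d$ lines. Open all these lines for all members of $L$, and let $L^-$ be the set of exposed vertices. Property 3 is then Lemma~\ref{lem:hide}.

A member of $L$ opens $d^2$ lines and so makes at most $Dd^3=t/2$ charges. If $X\subseteq L^-$, then at least $2|X|$ members of $L$ charge $X$. By the degree bounds, at most $B'=\exp(\poly(w))$ left vertices of $\cL'$ can charge a given vertex. Hence
\[
\Pr[X\subseteq L^-]\le\binom{B'|X|}{2|X|}p^{2|X|}\le(2B'p)^{2|X|}.\qedhere
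\]
\end{proof}

By the PCP theorem and parallel repetition~\cite{ALMSS,Raz,Fei}, for every $\eta>0$ there is a reduction from 3-SAT to regular Label Cover instances with constant degrees and label sets, perfect completeness, and soundness $\eta$. Encoding labels as unit vectors makes such an instance algebraic. Let $N$ be its number of left vertices, which we may assume is large.

Put $T=\lceil\log_2\log_2N\rceil+1$ and $\eta_i=\eta/(i+1)^2$. Apply Lemma~\ref{lem:round} with parameter $\eta_i$ for $i=T,T-1,\dots,1$. The input to round $i$ has width at most $\eta_{i+1}^{-C}$, so its constant $B_i$ satisfies $\log B_i\le\poly(i/\eta)$. The size grows by a factor $\exp(\poly(T))=N^{o(1)}$ in total. The value grows by at most $C\sum_i\eta_i\le C\eta$, and we rescale $\eta$ to absorb this. The final label sets and left degree depend only on $\eta$.

In the satisfiable case, obtain $\sigma$ by applying the random maps in turn to a fixed perfect labeling. Put $L_0=L$ and $L_i=L_{i-1}^-$. Then $L_i$ is $p_i$-sparse, where $p_0=p$ and $p_i=(B_ip_{i-1})^2$. Thus
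\[
\log_2p_T=2^T\Big(\log_2p+\sum_{i=1}^T2^{1-i}\log_2B_i\Big).
\]
The sum is bounded by a function of $\eta$ alone. For a small enough constant $p$, we get $p_T\le2^{-2^T}\le N^{-2}$. So $L_T$ is empty with probability at least $1-1/N$. In that case, property 3 samples the labels on $L_{T-1},\dots,L_0$ in turn, without using any label of the original instance.\qed

\subsection{Proofs of Theorem~\ref{thm:hard1} and Theorem~\ref{thm:hard2}}\label{sec:final}
The ground truth must be exactly optimal, and the instance must be unweighted. We adapt H\aa stad's reduction~\cite{Has} to ensure both. Fix a rational $\mu<\min\{\delta,1/3\}$, and take $\cL$ from Theorem~\ref{thm:lc} with $\eta=\mu^3$. Let $\Sigma$ and $\Gamma$ be its left and right label sets. Number the $D$ edges at each left vertex.

\paragraph{Max 3-Lin.} Choose a constant $r$ and a sequence of pairs $(e_j,\zeta_j)\in[D]\times\{\pm1\}^\Sigma$, indexed by $j\in\mathbb Z_r$, with two properties.
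\begin{itemize}
\item For a uniform $j$, the index $e_j$ is uniform. Independently of it and of each other, the coordinates of $\zeta_j$ equal $-1$ with probability $\mu$.
\item For every $e\in[D]$ and $S\subseteq\Sigma$, the nontrivial Fourier coefficients of $\phi_{e,S}(j)=1[e_j=e]\,\zeta_j^S$ on $\mathbb Z_r$ are at most $\mu/D$ in absolute value.
\end{itemize}
A random ordering of a large multiset with the first property has the second, by Azuma's inequality.

The variables are the entries of odd functions $f_v:\{\pm1\}^\Gamma\to\{\pm1\}$ and $g_{u,j},h_{u,j}:\{\pm1\}^\Sigma\to\{\pm1\}$ for $j\in\mathbb Z_r$, with one variable for each antipodal pair of arguments. For each $u$ and $j,l\in\mathbb Z_r$, let $e=(u,v)$ be the edge numbered $e_{j+l}$. For all $x,y$ up to sign, add the constraint
\[
f_v(x)\;g_{u,j}(y)\;h_{u,l}\big(y\cdot(x\circ\pi_e)\cdot\zeta_{j+l}\big)=1 .
\]
Distinct constraints use distinct triples of variables. Call this instance $\Phi$.

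The \emph{bias} of an assignment is twice its satisfied fraction minus one. Let $\pi_e^\oplus(S)$ be the set of labels with an odd number of preimages in $S$. By Fourier expansion, the bias equals
\[
\E_u\sum_{e\ni u}\sum_{S}\hat f_v(\pi_e^\oplus S)\;\E_{j,l}\big[\phi_{e,S}(j+l)\,\hat g_{u,j}(S)\,\hat h_{u,l}(S)\big],
\]
where only sets $S$ of odd size contribute. All Fourier coefficients of $\phi_{e,S}$ are at most $\lambda_S/D$ in absolute value, where $\lambda_S=\max\{(1-2\mu)^{|S|},\mu\}$. Put $G_u(S)=\E_j\hat g_{u,j}(S)^2$, so that $\sum_SG_u(S)=1$. Cauchy--Schwarz gives
\[
\text{bias}^2\le\E_{e=(u,v)}\sum_{S}\lambda_S^2\,\hat f_v(\pi_e^\oplus S)^2\,G_u(S).
\]

Since $\lambda_S\le1-2\mu$, no assignment satisfies more than a $1-\mu$ fraction of $\Phi$. A perfect labeling $\sigma$ gives the assignment $f_v(x)=x_{\sigma(v)}$, $g_{u,j}(y)=h_{u,j}(y)=y_{\sigma(u)}$. It satisfies exactly a $1-\mu$ fraction, so it is optimal.

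For soundness, label $u$ by a random element of a set drawn from $G_u$, and label $v$ by a random element of a set drawn from $\hat f_v^2$. This shows that $\E_e\sum_S\hat f_v(\pi_e^\oplus S)^2G_u(S)/|S|\le\val(\cL)$. Since $\lambda_S^2\le\mu^2+1/(4\mu|S|)$, the squared bias is at most $\mu^2+\val(\cL)/(4\mu)$. So if the formula is unsatisfiable, at most a $1/2+\mu$ fraction of $\Phi$ can be satisfied.

\paragraph{Max 2-Lin.} We apply the gadget of~\cite{Has} to $\Phi$. Add a variable $x_0$. For each constraint $x_ax_bx_c=c_{abc}$ and each of the four sign vectors with $s_1s_2s_3=-c_{abc}$, add a new variable $y$ and the constraints
\[
yx_0=1,\qquad yx_a=s_1,\qquad yx_b=s_2,\qquad yx_c=s_3 .
\]
We may assume that $x_0=1$. The best choice of the four new variables satisfies $12$ of the $16$ constraints if the original constraint holds, and $10$ otherwise. The resulting instance $\Psi$ is unweighted and bipartite. Its optimal fraction is $(12-2\mu)/16$ if the formula is satisfiable, and at most $(11+2\mu)/16$ otherwise.

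In both $\Phi$ and $\Psi$, a perfect labeling thus gives an optimal solution. Each variable other than $x_0$ is a function of the label of one left vertex, which we call its \emph{owner}. Each left vertex owns at most $M$ variables, for a constant $M$.

\paragraph{Increasing the density.} Let $\eps_0=p/M$ and $s=\lfloor(\eps_0/2\eps)^2\rfloor$. For $\eps\le\eps_0/2$ we have $s\ge1$ and $s=\Theta(\eps^{-2})$.

Start from $\Phi$, of arity $k_0=3$, or from $\Psi$, of arity $k_0=2$. Let $N$ be the number of variables that occur in it, so that it has at least $N/k_0$ constraints. Replace each variable by a cloud of $s$ copies, and add $k-k_0$ groups of $sN$ dummy variables. Replace each constraint by all constraints obtained by choosing one copy of each of its variables and multiplying by one dummy from each group. Then $n=(k-k_0+1)sN$, and
\[
m\ge\frac N{k_0}\,s^{k_0}(sN)^{k-k_0}=\Omega_k\big(s^{k_0-1}n^{k-k_0+1}\big).
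\]
This is $\Omega(n^{k-2}/\eps^4)$ for $\Phi$ and $\Omega(n^{k-1}/\eps^2)$ for $\Psi$.

The new bias is the old multilinear bias polynomial, evaluated at the cloud averages, times the averages of the dummy groups. The old bias can be negated by negating all variables of $\Phi$, or one side of $\Psi$. Hence the optimal bias is unchanged. Copying an optimal solution to the clouds and setting all dummies to $1$ gives an optimal solution.

\paragraph{Generating the advice.} Take as ground truth the optimal solution that comes from the random labeling $\sigma$ of Theorem~\ref{thm:lc}. Advice for the dummies and for the copies of $x_0$ is easy to sample, since their values are known.

The advice on any other cloud has one of two laws, according to the value of the cloud. Each law has $\chi^2$-divergence $(1+\eps^2)^s-1$ from the uniform law. So the statistical distance $\rho$ between them is at most $2\eps\sqrt s\le\eps_0$. The two laws can therefore be written as $(1-\rho)\nu+\rho\nu_+$ and $(1-\rho)\nu+\rho\nu_-$.

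Mark each cloud independently with probability $\rho$, and sample the advice of unmarked clouds from $\nu$. The marked clouds need only the labels of their owners. The set $L$ of these owners contains each left vertex independently with probability at most $M\eps_0=p$. Theorem~\ref{thm:lc} therefore lets us generate all the advice in polynomial time, up to statistical distance $o(1)$.

Run an algorithm that contradicts Theorem~\ref{thm:hard1} or~\ref{thm:hard2} on the instance with this advice. If the formula is satisfiable, then with probability at least $\delta-o(1)$ it finds a solution better than any that exists in the unsatisfiable case. For Theorem~\ref{thm:hard2} we use here that $(11+2\mu)/(12-2\mu)<11/12+\delta$. Thus 3-SAT is in RP.

For Variable Subset Advice, take $s=\lfloor\eps_0/\eps\rfloor$ and mark the clouds that contain a revealed variable. The rest of the proof is unchanged.\qed

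\appendix
\section{Advice Splitting Lemma}\label{app:split}
Lemma~\ref{lem:split} is an instance of the extremality of randomized response in differential privacy~\cite{KOV}.

\begin{proof}
We treat each coordinate separately and assume $\eps<1$, since the case $\eps=1$ is trivial. When $x_i^*=b$, the desired law on $\{\pm1\}^T$ is $P_b(u)=\prod_t(1+b\eps_tu_t)/2$. The function $\ln\frac{1+x}{1-x}$ is increasing and convex on $[0,1)$ and vanishes at $0$, so it is superadditive. Therefore
\[
\frac{P_{-b}(u)}{P_b(u)}\le\prod_t\frac{1+\eps_t}{1-\eps_t}\le\frac{1+\eps}{1-\eps}.
\]
Hence $Q_b=\big((1+\eps)P_b-(1-\eps)P_{-b}\big)/(2\eps)$ is a probability distribution. Its marginals on prefixes are given by the same formula, so it can be sampled one bit at a time. Output a sample of $Q_{\tilde x_i}$. When $x_i^*=b$, the law of this sample is $\frac{1+\eps}2Q_b+\frac{1-\eps}2Q_{-b}=P_b$.
\end{proof}

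\end{document}
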